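\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}

\title{Regular Ultrametric Skeletons without Net-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendel's regular ultrametric skeleton theorem finds, in any compact metric
probability space, a subset of ultrametric distortion $O(t)$ and a measure
on it that is bounded on balls, from above and from below, by the
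$(1-1/t)$-power of the given measure on balls of related radii.
We give a short, self-contained proof. Instead of discretizing the space by
a net-tree, we decompose the space itself and thicken the pieces afterwards.
The constants improve, and the lower bound extends to atoms.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,d)$ is a compact metric space, $\mu$ is a Borel probability
measure on $X$, and $B(x,r)$ is the closed ball of radius $r\ge0$ about $x$.
A metric $\rho$ is an \emph{ultrametric} when
$\rho(x,y)\le\max\{\rho(x,z),\rho(z,y)\}$ for all $x,y,z$. A set
$S\subseteq X$ has \emph{ultrametric distortion} at most $D$ when some
ultrametric on $S$ lies between $d$ and $D\cdot d$.

Mendel and Naor~\cite{MN-hausdorff,MN-skeleton} showed that for each
$\eps\in(0,1)$ some compact $S\subseteq X$ of ultrametric distortion
$O(1/\eps)$ carries a probability measure $\nu$ with
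\[
 \nu(B(x,r))\le\mu(B(x,C_\eps r))^{1-\eps}
 \qquad(x\in X,\ r\ge0),
\]
where the dilation $C_\eps$ is a function of $\eps$ alone. This is the
ultrametric skeleton theorem. Among its consequences is a nonlinear
Dvoretzky theorem for Hausdorff dimension. For doubling spaces, Mendel found
a simpler proof~\cite{M-simple} based on Bartal's Ramsey
decomposition~\cite{Bartal}, and then added a lower bound on
$\nu$~\cite{M-ahlfors}. The estimates in those two papers involve the
doubling constant. He has since proved a two-sided theorem for all compact
spaces, with linear dilation \cite[Theorem~1.1]{M-regular}. We reprove that
theorem in the following slightly stronger form.

\begin{theorem}[Regular ultrametric skeleton]\label{thm:main}
Given $(X,d,\mu)$ and an integer $t\ge2$, one can find a compact set
$S\subseteq X$, an ultrametric $\rho$ on $S$, and a Borel probability
measure $\nu$ with $\nu(S)=1$ that have the following properties.
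\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:distortion}
 $d\le\rho\le16t\,d$ on $S\times S$.
\item\label{it:upper}
 $\nu(B(x,r))\le\mu(B(x,33tr))^{1-1/t}$ whenever $x\in X$ and $r\ge0$.
\item\label{it:lower}
 Whenever $y\in S$ and $r\ge0$, some $z\in X$ satisfies
 \[
 B\Bigl(z,\frac r{128t}\Bigr)\subseteq B(y,r)
 \quad\text{and}\quad
 \nu(B(y,r))\ge\frac12\,\mu\Bigl(B\Bigl(z,\frac r{128t}\Bigr)\Bigr)^{1-1/t}.
 \]
\end{enumerate}
\end{theorem}

The statement in~\cite{M-regular} has $32$, $129$ and $5120$ in place of
$16$, $33$ and $128$, so it follows from this one. It also requires $r>0$ in
\ref{it:lower}. The case $r=0$, which concerns atoms, is left unsettled in
\cite[Remark~4.5]{M-regular}.

The difficulty is the lower bound, for which each set in the hierarchy
defining $S$ should contain a ball of $X$. In~\cite{M-ahlfors,M-regular}
this is arranged before decomposing. One builds a net-tree with nested
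partitions into cells, applies Bartal's decomposition to finite sets of
cells, and compares the discretized measures at successive resolutions. Two
observations let us omit all of these steps.
\begin{enumerate}[label=(\Alph*),leftmargin=2.2em]
\item
 The balls can be supplied after decomposing. There is an elementary class
 of \emph{thick} sets, each containing a ball, such that any piece of a
 thick set can be slightly enlarged, inside that set, to a thick set of the
 next scale.
\item
 Enlarging a piece may lower the potential that drives Bartal's
 decomposition, but this does no harm. The recursion only needs
 \emph{some subset} with large potential, so it can continue from the piece
 or from its enlargement, whichever has the larger potential.
\end{enumerate}
The other ideas are taken from earlier work. Ball growing and the potential
come from~\cite{Bartal}, in the formulation of~\cite{M-simple,M-ahlfors}.
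The repeated decomposition, with the bound on the removed sets that makes
doubling unnecessary, is from \cite[Lemma~2.2]{M-regular}. The factor $1/2$
comes from the minimal-subfamily argument of \cite[Lemma~4.3]{M-ahlfors}
and \cite[Lemma~4.3]{M-regular}. We prove everything we use, apart from
textbook topology and measure theory.

Section~\ref{sec:decomp} contains the decomposition and
Section~\ref{sec:thick} the thick sets. Section~\ref{sec:main} combines them
into a single inductive step and deduces Theorem~\ref{thm:main}.

\section{Decompositions}\label{sec:decomp}

Fix an integer $t\ge2$ and put $\theta=1-1/t$. The distance $d(A,A')$ between
two sets is the infimum of the distances between their points. For $r>0$ and
a Borel set $F$ of positive measure, define
\[
 \mu_r(F)=\max_{x\in X}\mu(F\cap B(x,r)),
 \qquad
 \xi_r(F)=\frac{\mu(F)}{\mu_r(F)^{1/t}}.
\]
The maximum is attained because $x\mapsto\mu(F\cap B(x,r))$ is upper
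semicontinuous, and it is positive because finitely many balls of radius $r$
cover $X$. As $\mu_r(F)\le\mu(F)$, the \emph{potential} $\xi_r$ satisfies
\begin{equation}\label{eq:xi-lower}
 \xi_r(F)\ge\mu(F)^\theta.
\end{equation}

The next lemma is a variant of \cite[Lemma~2.2]{M-regular}.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $F$ be a Borel set of positive measure, let $r>0$, and put $g=r/(2t)$.
There are finitely many points $x_i\in X$ and Borel sets
$P_i\subseteq F\cap B(x_i,r-g)$ of positive measure such that
$d(P_i,P_j)\ge g$ for $i\ne j$, and
\begin{equation}\label{eq:decomp}
 \xi_r(F)\le\sum_i\min\bigl\{\xi_{r/2}(P_i),\ \mu(B(x_i,r))^\theta\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $M=\mu_r(F)$. Starting from $R=F$, repeat the following step while
$\mu(R)>0$. Choose a point $x$ at which $m=\mu_{r/2}(R)$ is attained, and let
\[
 H_j=R\cap B(x,r/2+jg)\qquad(j=0,\dots,t).
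\]
Since $\mu(H_0)=m$ and $\mu(H_t)\le M$, some $j<t$ satisfies
\begin{equation}\label{eq:ring}
 \mu(H_{j+1})\le(M/m)^{1/t}\mu(H_j).
\end{equation}
Record $x$ and $P=H_j\subseteq B(x,r-g)$, and delete $E=H_{j+1}$ from $R$.
We have $\mu(P)\ge m\ge\mu_{r/2}(P)$ and $\mu(E)\le M$. Hence
\begin{equation}\label{eq:charge}
 \frac{\mu(E)}{M^{1/t}}\le\frac{\mu(P)}{m^{1/t}}\le\xi_{r/2}(P)
 \qquad\text{and}\qquad
 \frac{\mu(E)}{M^{1/t}}\le\mu(E)^\theta\le\mu(B(x,r))^\theta.
\end{equation}

Every point left in $R$ is at distance at least $g$ from $P$. The recorded
sets are therefore $g$-separated, and by compactness the process stops. The
deleted sets partition $F$ up to a null set, so summing \eqref{eq:charge}
over the steps gives \eqref{eq:decomp}.
\end{proof}

\section{Thick sets}\label{sec:thick}

For $k\in\Z$ put $r_k=2^{-k}$ and $\delta_k=r_k/(32t)$.

\begin{definition}[Thick set]
A \emph{$k$-chain} is a sequence $(x_j)_{j\ge k}$ in $X$ with
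$d(x_j,x_{j+1})\le\delta_j$ for all $j\ge k$. It converges, and its limit is
within $2\delta_j$ of $x_j$. For a nonempty compact set $K\subseteq X$, let
$[K]_k$ be the set of limits of $k$-chains with $x_k\in K$. Sets of the form
$[K]_k$ are called \emph{$k$-thick}.
\end{definition}

This imitates the way dyadic cubes are formed from the descendants of a net
point~\cite{Christ,M-ahlfors}; see~\cite{HK} for the related notion of a
plump set. Here all chains are allowed, since we need no partition of $X$.

\begin{lemma}[Thickening]\label{lem:thick}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{thick:ball}
 A $k$-thick set is compact and contains a ball of radius $\delta_k$.
\item\label{thick:enlarge}
 If $C$ is $(k-1)$-thick and $\varnothing\ne P\subseteq C$, then there is a
 $k$-thick set $C'$ with $P\subseteq C'\subseteq C$, all of whose points are
 within distance $4\delta_k$ of $P$.
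\end{enumerate}
\end{lemma}

\begin{proof}
\ref{thick:ball} The $k$-chains starting in $K$ form a closed subset of a
countable power of $X$. On this compact set the limit map is a uniform limit
of coordinate maps, hence continuous, so $[K]_k$ is compact. If $z\in K$ and
$y\in B(z,\delta_k)$, the chain $z,y,y,\dots$ shows that $y\in[K]_k$.

\ref{thick:enlarge} Write $C=[K]_{k-1}$ and consider the compact set
\[
 K'=\{x\in X:\ d(x,K)\le\delta_{k-1},\ d(x,P)\le2\delta_k\}.
\]
Each $p\in P$ is the limit of a $(k-1)$-chain starting in $K$, and the second
term of that chain lies in $K'$. Thus $K'\ne\varnothing$, and $C'=[K']_k$
contains $P$. Conversely, take a $k$-chain starting at $x\in K'$. Its limit
is within $2\delta_k$ of $x$, and so within $4\delta_k$ of $P$. Placing in
front of the chain a point of $K$ nearest to $x$ shows that the limit lies
in $C$.
\end{proof}

\section{Regular ultrametric skeleton theorem}\label{sec:main}

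The following definition is our induction hypothesis. The weight $s$ will be
the $\nu$-measure of $C$.

\begin{definition}[Cluster]
A \emph{$k$-cluster of weight $s$} is a $k$-thick set $C$ such that
\begin{enumerate}[label=(C\arabic*)]
\item\label{cl:lower}
 $s\ge\frac12\mu(C)^\theta$;
\item\label{cl:upper}
 $s\le\mu(B)^\theta$ for some ball $B\supseteq C$ of radius $r_k$;
\item\label{cl:potential}
 $s\le\xi_{r_{k+1}}(F)$ for some Borel set $F\subseteq C$ of positive
 measure.
\end{enumerate}
In particular, $s>0$ and $\diam(C)\le2r_k$.
\end{definition}

\begin{lemma}[Splitting]\label{lem:split}
A $(k-1)$-cluster $C$ of weight $s$ contains finitely many $k$-clusters, at
mutual distances at least $r_k/(4t)$, whose weights sum to $s$.
\end{lemma}

\begin{proof}
Let $r=r_k$ and $g=r/(2t)$, so that $4\delta_k=g/4$. Apply
Lemma~\ref{lem:decomp} to a set $F\subseteq C$ with $s\le\xi_r(F)$, obtaining
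points $x_i$ and sets $P_i$. By Lemma~\ref{lem:thick}\ref{thick:enlarge},
enlarge each $P_i$ to a $k$-thick set $C_i\subseteq C$ whose points are within
$g/4$ of $P_i$. Then
\[
 C_i\subseteq B_i:=B(x_i,r),
 \qquad
 d(C_i,C_j)\ge g/2=r/(4t)\quad(i\ne j).
\]
Let $F_i$ be whichever of $P_i$ and $C_i$ has the larger value of
$\xi_{r/2}$, and put
\[
 w_i=\min\{\xi_{r/2}(F_i),\ \mu(B_i)^\theta\}.
\]
Comparing $F_i$ with $P_i$ and using \eqref{eq:decomp} gives
$\sum_iw_i\ge s$. Comparing $F_i$ with $C_i$ and using \eqref{eq:xi-lower}
and $C_i\subseteq B_i$ gives $w_i\ge\mu(C_i)^\theta$.

Choose an inclusion-minimal set $I$ of indices with
$W:=\sum_{i\in I}w_i\ge s$. Keep only the sets $C_i$ with $i\in I$, and give
them the weights $s_i=sw_i/W$, which sum to $s$. Since $s_i\le w_i$,
conditions \ref{cl:upper} and \ref{cl:potential} hold with $B_i$ and $F_i$.

It remains to check \ref{cl:lower}. If $I=\{i\}$, then
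$s_i=s\ge\frac12\mu(C)^\theta\ge\frac12\mu(C_i)^\theta$. If $|I|\ge2$, then
dropping the smallest term of $W$ leaves a sum that is at least $W/2$ and, by
minimality, less than $s$. Hence $s_i>w_i/2\ge\frac12\mu(C_i)^\theta$ for all
$i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale so that $\diam(X)\le1$. For $k\le0$ the set $X=[X]_k$ is a
$k$-cluster of weight $1$: take $B=F=X$ and use \eqref{eq:xi-lower}. Put
$\cC_k=\{X\}$ for these $k$. For $k\ge1$, obtain $\cC_k$ by applying
Lemma~\ref{lem:split} to each member of $\cC_{k-1}$. By induction, $\cC_k$ is
a finite family of $k$-clusters whose weights $s_k(C)$ sum to $1$, and
\begin{equation}\label{eq:sep}
 d(C,C')\ge\frac{r_k}{4t}\qquad\text{for distinct }C,C'\in\cC_k.
\end{equation}
Define the compact set
\[
 S=\bigcap_{k\in\Z}\ \bigcup_{C\in\cC_k}C.
\]

For $n\ge0$, let $\nu_n$ put mass $s_n(C)$ at one point of each $C\in\cC_n$,
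and let $\nu$ be a weak limit of a subsequence of $(\nu_n)$. If $C\in\cC_k$,
then $\nu_n(C)=s_k(C)$ for all large $n$, and so $\nu(C)\ge s_k(C)$ because
$C$ is closed. The members of $\cC_k$ are disjoint and their weights sum to
$1$. Therefore $\nu(C)=s_k(C)$ for every $C\in\cC_k$, and $\nu(S)=1$.

\smallskip\noindent
\emph{Distortion.} For distinct $x,y\in S$, put $\rho(x,y)=2r_k$, where $k$
is the largest integer such that $x$ and $y$ lie in the same member of
$\cC_k$. Put $\rho(x,x)=0$. The families $\cC_k$ induce nested partitions of
$S$, so $\rho$ is an ultrametric. The diameter bound at level $k$ and
\eqref{eq:sep} at level $k+1$ give $r_k/(8t)\le d(x,y)\le2r_k$, which is
\ref{it:distortion}.

\smallskip\noindent
\emph{Upper bound.} Given $x\in X$ and $r>0$, choose $k$ with
$8tr<r_k\le16tr$. By \eqref{eq:sep}, the ball $B(x,r)$ meets at most one
$C\in\cC_k$. If it meets none, it is $\nu$-null. Otherwise the ball
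$B\supseteq C$ from \ref{cl:upper} lies in
$B(x,r+2r_k)\subseteq B(x,33tr)$, and
\[
 \nu(B(x,r))\le s_k(C)\le\mu(B)^\theta\le\mu(B(x,33tr))^\theta.
\]
Letting $r\downarrow0$ gives the case $r=0$ of \ref{it:upper}.

\smallskip\noindent
\emph{Lower bound.} Given $y\in S$ and $r>0$, choose $k$ with
$r/4<r_k\le r/2$, and let $C\in\cC_k$ contain $y$. Then $C\subseteq B(y,r)$,
so \ref{cl:lower} gives
\begin{equation}\label{eq:lower}
 \nu(B(y,r))\ge s_k(C)\ge\tfrac12\mu(C)^\theta.
\end{equation}
By Lemma~\ref{lem:thick}\ref{thick:ball}, $C$ contains a ball
$B(z,\delta_k)$, and $\delta_k>r/(128t)$. This proves \ref{it:lower} for
$r>0$. Finally, since $y\in C$, \eqref{eq:lower} also gives
$\nu(B(y,r))\ge\frac12\mu(\{y\})^\theta$. Letting $r\downarrow0$ proves
\ref{it:lower} for $r=0$, with $z=y$.
\end{proof}

\begin{remark}
For $r>0$ the point $z$ may differ from $y$. The question of whether one can
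always take $z=y$, stated in \cite[Remark~4.6]{M-regular}, is not answered
here.
\end{remark}

The same proof handles every exponent. This improves the factor $1/4$ in
\cite[Corollary~4.7]{M-regular} to $1/2$.

\begin{corollary}
Let $\eps\in(0,1)$ and $t=\lceil1/\eps\rceil\le2/\eps$. Then
Theorem~\ref{thm:main} holds with the exponent $1-\eps$ in place of $1-1/t$.
\end{corollary}

\begin{proof}
Replace $1/t$ by $\eps$ wherever it occurs in an exponent, so that
$\theta=1-\eps$. The only step that ties the exponent to $t$ is
\eqref{eq:ring}, and it remains valid because $M/m\ge1$ and $\eps\ge1/t$.
\end{proof}

\end{document}
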